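\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\depth{\operatorname{depth}}
\def\dx{\operatorname{dx}}
\def\edim{\operatorname{edim}}
\def\Tor{\operatorname{Tor}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\syz{\Omega}
\begin{document}
\title{Top Koszul homology and uniform dominance of Golod local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the theorem of Kobayashi and Mifune that the dominant index of a Golod local ring does not exceed its embedding dimension.
Starting from the numerical definition of a Golod ring, we split a single homology module off the Koszul complex of a syzygy.
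Neither formality nor Lescot's theorem on Golod modules is needed.
\end{abstract}
\maketitle

\section{Introduction}
A commutative noetherian local ring $(R,\m,k)$ is uniformly dominant if each nonzero object of its singularity category builds $k$ with a number of cones that is bounded independently of the object.
The least such bound is the dominant index $\dx(R)$.
These notions are due to Takahashi \cite{T2026}.
The dominance of Golod rings was raised as a problem in \cite[Question 9.4]{T2023}, and their uniform dominance in \cite[Question 1.1(3)]{KT2026}.
Kobayashi and Mifune \cite[Theorem 1.1]{KM2026} settled both problems with the theorem below, of which this note gives a simpler proof.

\begin{thm}[Corollary \ref{cor_dom}]\label{int1}
If $R$ is a Golod local ring, then $\dx(R)\le\edim R$.
In particular, $R$ is uniformly dominant.
\end{thm}

Write $K$ for the Koszul complex on minimal generators of $\m$.
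As in \cite{KM2026}, the task is to find a shift of $k$ among the direct summands of $K\otimes_RN$, where $N$ is a syzygy of a given module.
Kobayashi and Mifune do this by decomposing $K\otimes_RN$ completely.
They prove a numerical criterion for formality, deduce from it that Golod modules have formal Koszul complexes, and then invoke Lescot's theorem that high syzygies over a Golod ring are Golod modules; see \cite{L1990} and \cite[Theorem 5.3.2]{A1998}.

Our observation is that it is enough to work in the top degree $\sup(K\otimes_RN)$, where $\sup C$ denotes the largest $i$ with $H_i(C)\ne0$.

\begin{thm}[Theorem \ref{split}]\label{int2}
Let $R$ be a Golod local ring and $M$ a nonfree finitely generated $R$-module with first syzygy $\syz M$.
Put $s=\sup(K\otimes_R\syz M)$.
If $\sup(K\otimes_RM)\le s$, then $k[s]$ is a direct summand of $K\otimes_R\syz M$ in the derived category of $R$.
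\end{thm}

The top homology of a complex always maps into the complex, so only a retraction has to be found.
We obtain one from a property of the single module $\m$, which goes back to Levin and which we prove by counting lengths.
Theorem \ref{int1} follows at once, because a nonnegative integer cannot drop at every passage to a syzygy.
Remarks \ref{credit} and \ref{compare} describe the relation to earlier work.

\section{Splitting and uniform dominance}
\begin{conv}
We fix a commutative noetherian local ring $(R,\m,k)$ of embedding dimension $e$, and the Koszul complex $K$ on $e$ generators of $\m$.
Modules are finitely generated, tensor products are taken over $R$, and $\ell$ stands for length.
Syzygies come from minimal free resolutions.
Complexes are indexed homologically, so $M[i]$ has the module $M$ in degree $i$.
The subcomplex of $C$ formed by its terms of degree at most $j$ is written $C_{\le j}$.
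The bounded derived category $\db(R)$ is viewed as a full subcategory of the derived category of $R$.
\end{conv}

Put $\beta_i=\dim_k\Tor_i^R(k,k)$ and $h_i=\dim_kH_i(K)$.
By definition, $R$ is {\em Golod} when
\[
\Big(1-\sum_{i\ge1}h_it^{i+1}\Big)\sum_{i\ge0}\beta_it^i=(1+t)^e.
\]
Comparing the coefficients of $t^{s+1}$, we then have
\begin{equation}\label{golod}
\beta_{s+1}-\sum_{i=1}^{s-1}h_i\beta_{s-i}=\binom{e}{s+1}+h_s\qquad\text{for all }s\ge1.\tag{$*$}
\end{equation}
Let $M$ be a module with minimal free resolution $P$.
The augmentation $\varepsilon:K\to k$ gives a morphism $\varepsilon_M:K\otimes M\cong K\otimes P\to k\otimes P$ in the derived category.
On homology it induces maps
\[
\theta_s^M:H_s(K\otimes M)\to\Tor_s^R(k,M)=k\otimes P_s,
\]
which are natural in $M$.

\begin{lem}\label{max}
If $R$ is Golod, then $\theta_s^\m$ is injective for every $s\ge0$.
\end{lem}

\begin{proof}
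The map $\theta_0^\m$ is the identity of $\m/\m^2$, so let $s\ge1$.
Let $P$ be a minimal free resolution of $\m$; thus $P_j$ has rank $\beta_{j+1}$.
The complex $W=\operatorname{Ker}\varepsilon$ has $H_i(W)=H_i(K)$ for $i\ge1$, and no other homology.
Tensoring $0\to W\to K\to k\to0$ with $P$, and $0\to\m\to R\to k\to0$ with $K$, we get exact sequences
\[
H_s(K\otimes\m)\xrightarrow{\theta_s^\m}k^{\oplus\beta_{s+1}}\to H_{s-1}(W\otimes P)
\qquad\text{and}\qquad
k^{\oplus\binom{e}{s+1}}\to H_s(K\otimes\m)\to H_s(K).
\]
The filtration of $W\otimes P$ by the subcomplexes $W\otimes P_{\le j}$ is finite in each degree and has quotients $W[j]^{\oplus\beta_{j+1}}$.
As the length of homology is subadditive on short exact sequences of complexes,
\[
\ell(H_{s-1}(W\otimes P))\le\sum_{j\ge0}\beta_{j+1}\,\ell(H_{s-1-j}(W))=\sum_{i=1}^{s-1}h_i\beta_{s-i}.
\]
Using in turn the first exact sequence, the equality \eqref{golod} and the second exact sequence, we find
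\[
\ell(\operatorname{Im}\theta_s^\m)\ge\beta_{s+1}-\sum_{i=1}^{s-1}h_i\beta_{s-i}=\binom{e}{s+1}+h_s\ge\ell(H_s(K\otimes\m)).
\]
Hence $\theta_s^\m$ is injective.
\end{proof}

\begin{rem}\label{credit}
The statement of Lemma \ref{max} is classical: it is part of Levin's characterization of Golod homomorphisms \cite{L1976}, which is recalled in \cite[Theorem 2.1]{G2020}.
Estimates like those above underlie Serre's bound on the numbers $\beta_i$, and similar ones appear in \cite[Section 3]{CK2025}.
The maps $\theta_s^M$ and the factorization of $\syz M\subseteq F$ through $\m F$, used next, are also familiar tools in this subject; compare \cite{L1990,L1976}.
\end{rem}

\begin{thm}\label{split}
Let $R$ be Golod, let $M$ be a nonfree module, and put $N=\syz M$ and $s=\sup(K\otimes N)$.
If $\sup(K\otimes M)\le s$, then $k[s]$ is a direct summand of $K\otimes N$ in $\db(R)$.
\end{thm}

\begin{proof}
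Since $H_0(K\otimes N)=N/\m N\ne0$, we have $0\le s\le e$, and $V=H_s(K\otimes N)$ is nonzero.
Take an exact sequence $0\to N\to F\to M\to0$ with $F$ free and $N\subseteq\m F$.
The inclusions $N\subseteq\m F\subseteq F$ give a commutative diagram
\[
\begin{CD}
V @>{\alpha}>> H_s(K\otimes\m F) @>>> H_s(K\otimes F)\\
@V{\theta_s^N}VV @VV{\theta_s^{\m F}}V\\
\Tor_s^R(k,N) @>>> \Tor_s^R(k,\m F).
\end{CD}
\]
The composite of the upper row is injective because $H_{s+1}(K\otimes M)=0$, so $\alpha$ is injective.
As $\m F$ is a direct sum of copies of $\m$, the map $\theta_s^{\m F}$ is injective by Lemma \ref{max}.
Therefore $\theta_s^N$ is an injective map of $k$-vector spaces, and it has a left inverse $\rho$.

Let $P$ be a minimal free resolution of $N$.
The differential of $k\otimes P$ is zero, so $\rho:k\otimes P_s\to V$ defines a chain map $k\otimes P\to V[s]$.
By the choice of $s$, the soft truncation $\tau_{\ge s}(K\otimes N)$ is isomorphic to $V[s]$ in $\db(R)$.
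The composite
\[
V[s]\cong\tau_{\ge s}(K\otimes N)\longrightarrow K\otimes N\xrightarrow{\ \varepsilon_N\ }k\otimes P\xrightarrow{\ \rho\ }V[s]
\]
induces $\rho\,\theta_s^N=\operatorname{id}_V$ on homology, and hence is an isomorphism.
Thus $V[s]$, and with it $k[s]$, is a direct summand of $K\otimes N$.
\end{proof}

We now fix the terminology of Theorem \ref{int1}, which is that of \cite[Section 3]{KT2026}.
The {\em singularity category} $\ds(R)$ is the Verdier quotient of $\db(R)$ by the perfect complexes.
Given $X\in\ds(R)$, let $\langle X\rangle_0=\{0\}$, and let $\langle X\rangle_1$ consist of the direct summands of finite direct sums of shifts of $X$.
For $n\ge1$, let $\langle X\rangle_{n+1}$ consist of the direct summands of those objects $B$ which fit into an exact triangle $A\to B\to C\to A[1]$ with $A\in\langle X\rangle_n$ and $C\in\langle X\rangle_1$.
The {\em dominant index} $\dx(R)$ is the infimum of the integers $n\ge-1$ such that $k\in\langle X\rangle_{n+1}$ for all nonzero $X\in\ds(R)$, and {\em uniform dominance} means that it is finite.

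We use two standard facts about $\ds(R)$.
First, $\syz M\cong M[-1]$ for each module $M$, since free modules are zero there.
Second, each object $X$ is a shift of a module.
Indeed, let $P$ be a bounded below resolution of $X$ by free modules of finite rank.
Then $P_{\le n}$ is perfect, so $X\cong P/P_{\le n}$, and for large $n$ this complex has no homology outside degree $n+1$.

\begin{cor}\label{cor_dom}
If $R$ is Golod, then $\dx(R)\le e$.
In particular, $R$ is uniformly dominant.
\end{cor}

\begin{proof}
Let $X$ be a nonzero object of $\ds(R)$.
The modules $M$ that are isomorphic in $\ds(R)$ to a shift of $X$ are nonfree, and so satisfy $\sup(K\otimes M)\ge0$.
Choose one for which $\sup(K\otimes M)$ is least.
Its syzygy $N=\syz M$ is again a shift of $X$, whence $\sup(K\otimes M)\le\sup(K\otimes N)$.
By Theorem \ref{split}, a shift of $k$ is a direct summand of $K\otimes N$.
The subcomplexes $K_{\le i}\otimes N$ filter $K\otimes N$ with the $e+1$ quotients $N[i]^{\oplus\binom ei}$, where $0\le i\le e$, and each of these lies in $\langle X\rangle_1$.
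It follows that $K\otimes N$, and therefore $k$, lies in $\langle X\rangle_{e+1}$.
\end{proof}

\begin{rem}\label{compare}
We close by comparing the argument with that of \cite{KM2026}.
\begin{enumerate}[\rm(1)]
\item
The plan of splitting $k$ off the Koszul complex of a syzygy, and the final count of $e+1$ layers, are taken from the proof of \cite[Corollary 2.4]{KM2026}.
What is new here is the restriction to the top degree, together with the minimal choice of $M$.
\item
Lemma \ref{max} and Theorem \ref{split} replace three ingredients: the formality criterion \cite[Theorem 2.1]{KM2026}, the description of Golod modules in \cite[Corollary 2.3]{KM2026}, and Lescot's theorem, which is quoted there without proof.
We neither use nor reprove these results.
Golod's resolution, Massey operations and differential graded algebras are not used either; the Golod hypothesis enters only through \eqref{golod}.
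\item
The applications listed in \cite[Remark 2.5]{KM2026} rely on that paper only through the inequality $\dx(R)\le\edim R$.
They therefore follow from Corollary \ref{cor_dom} with the same bounds.
\end{enumerate}
\end{rem}

\end{document}
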